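\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\title[Fourier coefficients of Siegel modular forms]{Fourier coefficients of Siegel modular forms beyond the saving $5/12$}
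\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Fourier coefficients of a Siegel cusp form of degree two and weight $k$ are $O(\det(T)^{\frac k2-\frac5{12}-\frac1{1326}+\epsilon})$. This comes from a power saving over the bound of Wang and Yi for the Petersson norms of Fourier--Jacobi coefficients. Along the way we prove Kohnen's conjecture on these norms in mean square.
\end{abstract}

\maketitle

\section{Introduction}

Fix a non-zero holomorphic cusp form $F$ of integral weight $k$ for $\Sp_4(\Z)$, so that $k\geq 10$, and write
\[
F(Z)=\sum_{T>0}a_F(T)e(\Tr(TZ)).
\]
We identify the half-integral matrix $T$ with a binary quadratic form of discriminant $D=-4\det(T)$, and $\min(T)\ll\det(T)^{1/2}$ denotes its least positive value. Hecke's argument gives $a_F(T)\ll\det(T)^{k/2}$. The conjecture of Resnikoff and Salda\~na \cite{RS} predicts the exponent $\frac k2-\frac34+\epsilon$, provided that $T$ is fundamental or $F$ is orthogonal to the Saito--Kurokawa lifts.

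Kitaoka \cite{Ki} reached the exponent $\frac k2-\frac14+\epsilon$, and Kohnen \cite{Ko1,Ko2} proved
\[
a_F(T)\ll_{F,\epsilon}\min(T)^{\frac5{18}}\det(T)^{\frac k2-\frac12+\epsilon}\ll\det(T)^{\frac k2-\frac{13}{36}+\epsilon}.
\]
For even $k$ and fundamental $T$, Assing \cite[Theorem 1.1]{As} refined this to
\begin{equation}\label{eq:As}
a_F(T)\ll_{F,\epsilon}\Big(1+\frac{\det(T)}{\min(T)^{25/7}}\Big)^{-\frac1{48}}\min(T)^{\frac5{18}}\det(T)^{\frac k2-\frac12+\epsilon}.
\end{equation}
Very recently Wang and Yi \cite{WY} obtained, for all $T$,
\begin{equation}\label{eq:WY}
a_F(T)\ll_{F,\epsilon}\min(T)^{\frac16}\det(T)^{\frac k2-\frac12+\epsilon}\ll\det(T)^{\frac k2-\frac5{12}+\epsilon}.
\end{equation}
As far as we know, this is the strongest uniform bound to date. We improve it by a power.

\begin{theorem}\label{th:main}
For all $T>0$ we have
\[
a_F(T)\ll_{F,\epsilon}\min(T)^{\frac16-\frac1{663}}\det(T)^{\frac k2-\frac12+\epsilon}\ll\det(T)^{\frac k2-\frac5{12}-\frac1{1326}+\epsilon}.
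\]
\end{theorem}

There is no condition on the parity of $k$, on the content of $T$ or on its discriminant. For fundamental $T$ the extra factor in \eqref{eq:As} can be kept.

\begin{cor}\label{cor}
If $k$ is even and $T$ is fundamental, then \eqref{eq:As} holds with $\frac16-\frac1{663}$ in place of $\frac5{18}$.
\end{cor}

\begin{rem}
Under GRH the exponent $\frac k2-\frac12+\epsilon$ is known; see \cite{JLS,CMS}. We do not reach it. Our gain over \eqref{eq:WY} is numerically small, and we have preferred shorter proofs to the best constant the method could give.
\end{rem}

\subsection{Reduction to Petersson norms}

Consider the Fourier--Jacobi expansion
\[
F(Z)=\sum_{m\geq1}\phi_m(\tau,z)e(m\tau'),\qquad Z=\begin{pmatrix}\tau&z\\z&\tau'\end{pmatrix},\quad \phi_m\in J^{\rm cusp}_{k,m}.
\]
We use the normalizations
\[
\psi_m=m^{\frac{1-k}2}\phi_m,\qquad B(m)=1+\|\psi_m\|^2,\qquad A(T)=|D|^{\frac34-\frac k2}a_F(T).
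\]
Kohnen's inequality for Jacobi cusp forms \cite[p.~172, Proposition]{Ko2} holds for all discriminants and gives
\begin{equation}\label{eq:Kohnen}
|A(T)|^2\ll_{k,\epsilon}|D|^{\frac12+\epsilon}B(\min(T));
\end{equation}
see also \cite[(1.7)]{WY}. Kohnen proved $B(m)\ll m^{5/9+\epsilon}$ and conjectured $B(m)\ll m^\epsilon$ in \cite{Ko3}. Wang and Yi proved $B(m)\ll m^{1/3+\epsilon}$. We show the following.

\begin{theorem}\label{th:norm}
We have $B(m)\ll_{F,\epsilon}m^{\frac13-\frac2{663}+\epsilon}$.
\end{theorem}

Theorem~\ref{th:main} is immediate from this and \eqref{eq:Kohnen}. Corollary~\ref{cor} follows in the same way from \cite[Theorem 1.8]{As}, which for even $k$ and fundamental $D$ allows one to multiply the right side of \eqref{eq:Kohnen} by $(1+|D|/\min(T)^{25/7})^{-1/24}$.

Kohnen's conjecture itself remains open. However, our proof needs it in mean square, and in this form we can establish it.

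\begin{theorem}\label{th:ms}
We have
\[
\sum_{m\leq X}B(m)^2\ll_{F,\epsilon}X^{1+\epsilon}\qquad\text{and}\qquad\sum_{|D|\leq X}|A(T)|^4\ll_{F,\epsilon}X^{2+\epsilon},
\]
where $T$ runs over $\SL_2(\Z)$-classes.
\end{theorem}

\begin{rem}
The conjectural identity of \cite{PPSS} relates these norms to a first moment of about $m$ central $L$-values of degree ten and conductor about $m^5$. It suggests that an exponent below $\frac14$ in Theorem~\ref{th:norm} would break convexity for these $L$-functions.
\end{rem}

\subsection{The method}

We start from the idea of Wang and Yi. Let $\cR_N(m)$ be the mean square of $\psi_m$ over torsion points of order $N$. Then $\|\psi_m\|^2$ is essentially the average of $\cR_N(m)$ over $N\approx m^{1/3}$, and Deligne's theorem gives roughly $\cR_N(m)\ll N$ for each $N$. We save a power of $N$ on average over $N$.

Restricting $\psi_n$ to a point of order $N$ gives a cusp form $g_n$ on $\Gamma(N)$. By the symmetry of $F$, the $n$-th coefficient of $g_m$ is the $m$-th coefficient of $g_n$. So $\cR_N(m)$ is an average over $n\asymp M$ of one quadratic form evaluated at $g_n$, where $M$ is slightly larger than $N$. This quadratic form has small rank. Hence the bound $N$ can only be sharp if many of the $g_n$ are nearly parallel, or if a few of them carry most of the mass.

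The second possibility is excluded by Theorem~\ref{th:ms}. We prove it by induction on the scale, using a large sieve inequality for values of binary quadratic forms.

To exclude the first, we write $\langle g_n,g_{n'}\rangle$ as the pairing of $\psi_n\otimes\overline{\psi_{n'}}$ with a theta series attached to $\Q(\sqrt{nn'})$. These theta series are almost orthogonal as $N$ varies, but Bessel's inequality alone just fails to give a saving. The key point is that they all have the same Hecke eigenvalue at every inert prime, so that one amplifier serves them all. Amplification goes back to \cite{DFI}, and its combination with mixing to bound a period is an idea of Venkatesh \cite{Ve}. The average over the level has a precedent in Iwaniec's method \cite{Iw}, which is used in \cite{As}.

Section~\ref{s:quad} deals with quadratic forms. Section~\ref{s:jac} collects what we need on Jacobi forms and proves Theorem~\ref{th:ms}. Section~\ref{s:tors} passes to torsion points, Section~\ref{s:amp} contains the amplification, and Section~\ref{s:end} completes the proof of Theorem~\ref{th:norm}.

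Implied constants may depend on $F$ and on the small numbers $\epsilon,\eta>0$. We write $n\sim X$ for $X<n\leq2X$, and $\E$ denotes an average.

\section{Quadratic forms}\label{s:quad}

In sums over $T$ we run through $\SL_2(\Z)$-classes of positive forms. Let $r_T(m)\ll m^\epsilon$ be the number of primitive $x\in\Z^2$ with $T[x]=m$. We often use that a plane lattice of covolume $c$ has $O(1+a/c)$ primitive vectors in a centred ellipse of area $a$.

\begin{lemma}\label{lm:conic}
Consider a ternary quadratic form whose matrix is integral, has determinant $\pm\Delta$ with $\Delta>0$, and has $2\times2$ minors with greatest common divisor $\Delta_0$. A symmetric convex body of volume $O(\Delta)$ contains $O(\Delta^\epsilon\Delta_0^{1/2})$ primitive zeros of the form.
\end{lemma}
\begin{proof}
In a reduced basis, the integer points of the body lie in a box $|x_i|\leq B_i$ with $B_1B_2B_3\ll\Delta$. If some $B_i<1$, they lie in a plane, which contains at most four primitive zeros. Otherwise \cite[Corollary 2]{BH} gives the bound $\Delta^\epsilon(1+(B_1B_2B_3\Delta_0^{3/2}/\Delta)^{1/3})$.
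\end{proof}

\begin{lemma}\label{lm:L4}
Let $\gamma$ be a function on the real primitive characters of conductor at most $Z$. For $M,Z\geq1$ we have
\[
\sum_{m\leq M}\mu(m)^2\Big|\sum_\chi\gamma(\chi)\chi(m)\Big|^4\ll(MZ)^\epsilon(M+Z^2)\|\gamma\|_2^4.
\]
\end{lemma}
\begin{proof}
Heath-Brown's large sieve \cite{HB} bounds the corresponding second moment by $(MZ)^\epsilon(M+Z)\|\gamma\|_2^2$. The real primitive characters form an elementary abelian $2$-group. Let $\gamma_d$ be the restriction of $\gamma$ to conductors divisible by $d$. Then
\[
\Big(\sum_\chi\gamma(\chi)\chi(m)\Big)^2=\sum_{d\mid m}\mu(d)\sum_\chi(\gamma_d*\gamma_d)(\chi)\chi(m).
\]
So the fourth moment is $\ll(MZ)^\epsilon(M+Z^2)\sum_d\|\gamma_d*\gamma_d\|_2^2$. A character of conductor $q$ is a product of at most $\omega(q)+1$ standard generators of the group. Bonami's inequality \cite{Bo} therefore gives
\[
\|\gamma_d*\gamma_d\|_2\leq\max_{q\leq Z}3^{\omega(q)+1}\|\gamma_d\|_2^2 .
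\]
Finally $\sum_d\|\gamma_d\|_2^2\ll Z^\epsilon\|\gamma\|_2^2$.
\end{proof}

The next result is the arithmetic input for Theorem~\ref{th:ms}. A different large sieve inequality over varying discriminants appears in \cite{Di}.

\begin{prop}\label{pr:sieve}
Let $\nu\geq0$ be a function on the primitive classes with $|D|\leq X$. Then
\[
\sum_{m\leq X}\Big(\sum_T\nu(T)r_T(m)\Big)^2\ll X^{\frac32+\epsilon}\sum_T\frac{\nu(T)^2}{|D|^{1/2}}+X^{1+\epsilon}\Big(\sum_T\frac{\nu(T)}{|D|^{1/2}}\Big)^2.
\]
\end{prop}
\begin{proof}
Let $X$ be large and $Y=X^{1+\eta}$. Fix a smooth $W\geq0$ with compact support in $(0,\infty)$, let $1\leq M\leq X$, and put $\beta(m)=W(m/M)\sum_T\nu(T)r_T(m)$. We shall prove that
\begin{equation}\label{eq:goal}
\|\beta\|_2^2\ll X^{O(\eta)}\big(X\|\nu\|_2^2+\|\nu\|_1^2\big)
\end{equation}
if $\nu$ is instead supported on primitive classes with $|D|\asymp Y$.

This suffices. Indeed, suppose that $\nu$ is supported on $|D|\sim X_0\leq X$. Choose more than $2/\eta$ primes $p\geq X^{\eta/2}$ with $p\asymp(Y/X_0)^{1/2}$. Each $m\leq X$ is coprime to one of them. A primitive $x$ with $p\nmid T[x]$ is primitive in $\Z x+p\Z^2$. The restriction $T'$ of $T$ to this lattice is primitive of discriminant $p^2D$, and its class determines that of $T$. Each $T$ has at most $p+1$ such restrictions. Now apply \eqref{eq:goal} to $\nu'(T')=\nu(T)$.

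\emph{A projection.} Put $Z=CM/\sqrt Y$ with $C$ a large constant, $\theta_0=X^{\eta/2}/M$, and $\widehat\beta(\theta)=\sum_m\beta(m)e(m\theta)$. The arcs of radius $\theta_0$ about the reduced fractions $a/q$ with $q\leq Z$ are disjoint. Define an orthogonal projection $\Pi$ on $\ell^2(\Z)$ by
\[
\widehat{\Pi\beta}\Big(\frac aq+\theta\Big)=\E_{b\in(\Z/q\Z)^\times}\widehat\beta\Big(\frac{ab^2}q+\theta\Big)\qquad(|\theta|\leq\theta_0),
\]
and $\widehat{\Pi\beta}=0$ off the arcs.

\emph{The complement.} Put $\alpha(m)=W(m/M)(\beta-\Pi\beta)(m)$. Then $\|\beta-\Pi\beta\|_2^2=\sum_T\nu(T)\sum_m\alpha(m)r_T(m)$. For a suitable smooth $W_1\geq0$ with compact support in $(0,\infty)$ this is $\ll\|\nu\|_2\Sigma^{1/2}$, where
\[
\Sigma=\sum_T\frac{W_1(|D|/Y)}{\#\operatorname{Aut}(T)}\Big|\sum_m\alpha(m)r_T(m)\Big|^2.
\]
Opening the square gives a sum over $\SL_2(\Z)$-orbits of triples $(T,x,x')$ with $x,x'$ primitive. Take $x=(1,0)$ and $T[y]=my_1^2+ry_1y_2+ny_2^2$. If $x'=\pm x$, then $r$ runs modulo $2m$, and these terms contribute $O(Y\|\alpha\|_2^2)$.

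Otherwise $x'=(b,N)$ with $N\neq0$ and $b\in(\Z/N\Z)^\times$, and $r,n$ are unrestricted. Fix $m$ and $m'=T[x']$. Then $m'\equiv mb^2\bmod N$, the number $\rho=2mb+rN$ runs through one class modulo $N^2$, and $N^2|D|=4mm'-\rho^2$. In particular $|N|\leq Z$. The weight varies in $\rho$ on the scale $N^2Y/M\geq X^\eta N^2$. By Poisson summation the sum over $\rho$ is, up to a negligible error,
\[
\Omega_N(mm')=\frac1{N^2}\int_\R W_1\Big(\frac{4mm'-\rho^2}{N^2Y}\Big)d\rho=\frac{\sqrt Y}{|N|}\,\Omega\Big(\frac{4mm'}{N^2Y}\Big).
\]
Here $\Omega(y)=\int_0^yW_1(u)(y-u)^{-1/2}du$ satisfies $y^j\Omega^{(j)}(y)\ll_j1$. Thus the Fourier transform of $m\mapsto W(m/M)\Omega_N(mm')$ is negligible for $|\theta|>\theta_0$. Detect the congruence $m'\equiv mb^2$ with additive characters, and sum over $m$ and $b$. This produces the quantities $\sum_b(\beta-\Pi\beta)^\wedge(ab^2/N+\theta)$ with $|\theta|\leq\theta_0$, and they vanish by construction. Hence $\Sigma\ll Y\|\beta-\Pi\beta\|_2^2$, and
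\begin{equation}\label{eq:minor}
\|\beta-\Pi\beta\|_2^2\ll Y\|\nu\|_2^2.
\end{equation}

\emph{The range of $\Pi$.} Parseval's identity on $(\Z/q\Z)^\times$ gives
\[
\|\Pi\beta\|_2^2=\int_{-\theta_0}^{\theta_0}\sum_{q\leq Z}\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\ \chi\text{ real}}}\Big|\sum_m\beta(m)e(m\theta)\sum_{a\bmod q}\chi(a)e\Big(\frac{am}q\Big)\Big|^2d\theta.
\]
If $\chi$ is induced by $\chi_1$ of conductor $q_1$, the innermost sum is the Gauss sum of $\chi_1$ times $\sum_{d\mid(m,q/q_1)}d\,(\mu\chi_1)(q/dq_1)\chi_1(m/d)$. Let $\beta_{d,S}$ be the restriction of $m\mapsto\beta(dm)$ to the integers $m=m_0s^2$ with $m_0$ squarefree and $s\sim S$. Then for some $\theta$ and some $S\ll X^{1/2}$,
\[
\|\Pi\beta\|_2^2\ll\frac{X^\eta}M\sum_{d\leq Z}d\sum_{\chi_1:\,q_1\leq Z/d}\Big|\sum_m\beta_{d,S}(m)e(dm\theta)\chi_1(m)\Big|^2.
\]
Use duality, H\"older's inequality, and Lemma~\ref{lm:L4} for each $s$. Since $\|\cdot\|_{4/3}^2\leq\|\cdot\|_1\|\cdot\|_2$, the sum over $\chi_1$ is
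\[
\ll X^\epsilon\Big(\frac Md+\frac{SZ^2}{d^2}\Big)^{1/2}\|\beta_{d,S}\|_1\|\beta_{d,S}\|_2 .
\]
As $\sum_d\|\beta_{d,S}\|_2^2\ll X^\epsilon\|\beta\|_2^2$, we obtain
\begin{equation}\label{eq:major}
\|\Pi\beta\|_2^2\ll\frac{X^{2\eta}}M\|\beta\|_2\Big(M\sum_{d\leq Z}d\|\beta_{d,S}\|_1^2+SZ^2\Big(\sum_d\|\beta_{d,S}\|_1\Big)^2\Big)^{1/2}.
\end{equation}

The primitive $x$ with $d\mid T[x]$ lie in $O(d^\epsilon f)$ lattices of index $d$, where $f^2$ is the largest square dividing $(d,D)$. Put $\nu_f=\sum_{f^2\mid D}\nu(T)$. For $d\leq Z$ we get $\|\beta_{d,S}\|_1\ll X^\epsilon(Z/d)\sum_{f^2\mid d}f\nu_f$, and so
\[
\sum_{d\leq Z}d\|\beta_{d,S}\|_1^2\ll X^\epsilon Z^2\sum_f\nu_f^2\ll X^\epsilon M\|\nu\|_1^2 .
\]

Next count the primitive $x$ with $T[x]\ll X$ and $s^2\mid T[x]$ for some $s\sim S$. The same lattices give the bound $X^\epsilon(S+X^{1/2}/S)$. Alternatively, write $T[x]=m_1s^2$ with $m_1\ll X/S^2$. This conic has $\Delta=2m_1|D|$ and $\Delta_0\mid(D,4m_1)$, and $(x,s)$ lies in a body of volume $O(X)$. Lemma~\ref{lm:conic}, summed over $m_1$, gives the bound $X^{1+\epsilon}/S^2$. The smaller of the two bounds is $\ll X^{1/2+\epsilon}S^{-1/2}$. Hence $\sum_d\|\beta_{d,S}\|_1\ll X^{1/2+\epsilon}S^{-1/2}\|\nu\|_1$.

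Since $XZ^2\ll M^2$, \eqref{eq:major} becomes $\|\Pi\beta\|_2^2\ll X^{3\eta}\|\beta\|_2\|\nu\|_1$. Together with \eqref{eq:minor} this proves \eqref{eq:goal}.
\end{proof}

\section{Jacobi forms}\label{s:jac}

\subsection{Basic estimates}

Our reference is \cite{EZ}. Let $\cF$ be the standard fundamental domain of $\SL_2(\Z)$, write $\tau=u+iv$, and let $\hgt(\tau)$ be the imaginary part of the representative of $\tau$ in $\cF$. For a function invariant under a congruence subgroup, $\int\cdots d\tau$ denotes its mean value for the hyperbolic measure. Mean values are invariant under $\GL_2^+(\Q)$. If the function is $\SL_2(\Z)$-invariant, we take $\tau\in\cF$. Counting primitive lattice vectors shows that
\begin{equation}\label{eq:cover}
\begin{gathered}
\text{the strip $0\leq u<1$, $v\geq1/R$ covers each $\tau\in\cF$ at most $O(1+R)$ times,}\\
\text{and $\gg R$ times if $\hgt(\tau)\leq R/4$.}
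\end{gathered}
\end{equation}

For a row vector $x\in\R^2$ put $z=x_1\tau+x_2$, $|x|_\tau=|z|/\sqrt v$ and $x\wedge y=x_1y_2-x_2y_1$. For $\phi\in J_{k,m}^{\rm cusp}$ put
\[
\phi[\tau,x]=v^{k/2}e(mx_1z)\phi(\tau,z).
\]
In this notation $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\R)$ and $y\in\R^2$ act by
\[
(\phi|\gamma)[\tau,x]=\Big(\frac{|c\tau+d|}{c\tau+d}\Big)^k\phi[\gamma\tau,x\gamma^{-1}],\qquad(\phi|y)[\tau,x]=e(m\,y\wedge x)\phi[\tau,x+y].
\]
The form $\phi$ is invariant under $\SL_2(\Z)$ and $\Z^2$, and
\begin{equation}\label{eq:heis}
\phi|y|y'=e(m\,y\wedge y')\,\phi|(y+y'),\qquad\phi|\gamma|y=\phi|y\gamma^{-1}|\gamma.
\end{equation}
Let $\langle\cdot,\cdot\rangle_\tau$ be the inner product given by the mean value over $x\in\R^2$. Then $\|\phi\|^2=\int\|\phi\|_\tau^2\,d\tau$. For fixed $\tau$ the functions
\begin{equation}\label{eq:theta}
\vartheta_{m,r_0}(x)=(4mv)^{\frac14}\sum_{r\equiv r_0\bmod2m}e\Big(\frac{\tau(2mx_1+r)^2}{4m}+(r+mx_1)x_2\Big)
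\end{equation}
form an orthonormal basis of a space $\Theta_m(\tau)$ of dimension $2m$. This is the space of $\Z^2$-invariant functions coming from holomorphic functions of $z$. If $\phi$ has Fourier coefficients $c(n,r)$, then
\[
\phi[\tau,\cdot]=(4m)^{-\frac14}v^{\frac k2-\frac14}\sum_{r\bmod2m}h_r(\tau)\vartheta_{m,r},\qquad h_r(\tau)=\sum_nc(n,r)e\Big(\frac{4mn-r^2}{4m}\tau\Big).
\]
The function $|\phi[\tau,x+y]|$ is $e^{-\pi m|y|_\tau^2}$ times the modulus of a holomorphic function of $y_1\tau+y_2$. Cauchy's estimates for this function and for the $h_r$ give
\begin{gather}
|\phi[\tau,x]|^2+m^{-1}\big|\nabla_x|\phi[\tau,x]|\big|^2\ll m\int_{|y|_\tau\leq m^{-1/2}}|\phi[\tau,x+y]|^2dy,\label{eq:cauchy}\\
\|\phi\|_\tau^2\ll v\|\phi\|^2\qquad(\tau\in\cF),\label{eq:fibre}
\end{gather}
where the gradient refers to the norm $|\cdot|_\tau$.

Write $\tau'=\kappa+x_1z+it$ with $\kappa\in\R$ and $t>0$. The bounded function $\det(\operatorname{Im}Z)^{k/2}F(Z)$ then equals
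\begin{equation}\label{eq:FJ}
\sum_{m\geq1}m^{\frac{k-1}2}t^{\frac k2}e^{-2\pi mt}e(m\kappa)\,\psi_m[\tau,x].
\end{equation}

\begin{lemma}
Uniformly in $\tau$, $X\geq1$, $Y\geq m$ and $V\geq\frac12$ we have
\begin{gather}
\sum_{m\leq X}\|\psi_m\|_\tau^2\ll X,\label{eq:first}\\
\sum_{|D|\leq Y}|A(T)|^2r_T(m)\ll YB(m),\label{eq:RS}\\
\int_{\hgt(\tau)\geq V}\|\psi_m\|_\tau^2\,d\tau\ll\frac1m\sum_T|A(T)|^2r_T(m)e^{-V|D|/m}\ll m^{\frac12+\epsilon}V^{-\frac32}.\label{eq:cusp}
\end{gather}
\end{lemma}
\begin{proof}
For \eqref{eq:first}, apply Parseval in $\kappa$ to \eqref{eq:FJ} with $t=1/X$ and sum dyadically. By the theta decomposition, the hyperbolic integral of $\|\psi_m\|_\tau^2$ over $0\leq u<1$, $v\geq V$ is, for any $V>0$, a constant multiple of
\[
\frac1m\sum_T\frac{|A(T)|^2r_T(m)}{\#\operatorname{Aut}(T)}\,\Gamma\Big(k-\frac32,\frac{\pi V|D|}m\Big).
\]
This gives the first bound in \eqref{eq:cusp}. With $V=m/Y$ and \eqref{eq:cover} it gives \eqref{eq:RS}. Summing \eqref{eq:RS} over $m\leq\sqrt Y$ yields $\sum_{|D|\leq Y}|A(T)|^2\ll Y^{3/2}$, and the second bound in \eqref{eq:cusp} follows.
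\end{proof}

\subsection{Proof of Theorem \ref{th:ms}}

Put $\mathcal V(X)=\sum_{m\leq X}B(m)^2$ and $Y=X^{1+\eta}$. Use \eqref{eq:cusp} with $V=\frac12$; for $m\sim X$ the terms $|D|>Y$ are negligible. Sort $T$ by its content $g$, which divides $m$, and apply Proposition~\ref{pr:sieve} with $Y/g$ in place of $X$. This gives
\[
X^2\sum_{m\sim X}B(m)^2\ll X^3+Y^{\frac32+\epsilon}\sum_{|D|\leq Y}\frac{|A(T)|^4}{|D|^{1/2}}+Y^{1+\epsilon}\sum_gg\Big(\sum_{|D|\leq Y,\ g\mid T}\frac{|A(T)|^2}{|D|^{1/2}}\Big)^2.
\]
Now sort $T$ by $n=\min(T)\leq|D|^{1/2}$. By \eqref{eq:Kohnen} and \eqref{eq:RS},
\begin{equation}\label{eq:fourth}
\sum_{|D|\leq Y}\frac{|A(T)|^4}{|D|^{1/2}}\ll Y^{1+\epsilon}\mathcal V(Y^{1/2}).
\end{equation}
By \eqref{eq:RS} and Cauchy--Schwarz, the sum over $g$ is
\[
\ll\sum_ggY\Big(\sum_{n\leq\sqrt Y,\ g\mid n}B(n)\Big)^2\leq Y^{\frac32}\sum_g\sum_{n\leq\sqrt Y,\ g\mid n}B(n)^2\ll Y^{\frac32+\epsilon}\mathcal V(Y^{1/2}).
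\]
Thus $\mathcal V(X)\ll X^{1/2+O(\eta)}\mathcal V(X^{1/2+\eta})$. Let $\sigma$ be the infimum of the exponents with $\mathcal V(X)\ll X^\sigma$; it is finite by \eqref{eq:first}. We have shown that $\sigma\leq\frac12+\frac\sigma2$, so $\sigma\leq1$. The bound for the fourth moment follows from \eqref{eq:fourth}. \qed

\subsection{An equidistribution estimate}

Let $\iota\colon\SL_2\times\SL_2\to\Sp_4$ be the usual embedding, with the factors acting on $\tau$ and $\tau'$. Put $\mathbf n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, $\mathbf a(t)=\diag(t^{1/2},t^{-1/2})$ and $\delta_\ell=\diag(\ell^{-1},\ell)$. Fix a smooth probability density $\omega$ supported in $[1,2]$, and define the positive weight
\[
w(x)=x^{k-1}\int\omega(t)t^ke^{-4\pi xt}dt .
\]

\begin{lemma}\label{lm:mix}
Let $\ell$ be a prime or a product of two primes, possibly equal. Let $M\geq\ell^3$ and $2\leq V\leq M$. Let $c$ be a function on $\Z/\ell\Z$ which is bounded by $1$, supported on units, and invariant under multiplication by squares of units. Then
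\[
E(\tau)=\frac1M\sum_nw\Big(\frac nM\Big)c(n)\langle\psi_n,\psi_n|\delta_\ell\rangle_\tau
\]
satisfies
\[
\int_{\hgt(\tau)\leq V}|E(\tau)|^2d\tau\ll\ell^{-3}+\ell^2V^{\frac12}M^{\epsilon-1}.
\]
\end{lemma}
\begin{proof}
\emph{The mean value.} For $(n,\ell)=1$, the Hecke operator $T_\ell$ of \cite[\S4]{EZ} is self-adjoint on $J_{k,n}^{\rm cusp}$. By \cite{SZ} its eigenvalues are those of cusp forms of weight $2k-2$, so they are $O(\ell^{k-3/2})$ by \cite{De}. By its definition,
\[
\langle\psi_n,\psi_n|T_\ell\rangle=\ell^{k-2}\Big([\SL_2(\Z):\Gamma_0(\ell^2)]\int\langle\psi_n,\psi_n|\delta_\ell\rangle_\tau d\tau+O(\|\psi_n\|^2)\Big).
\]
With \eqref{eq:first} we conclude that
\begin{equation}\label{eq:meanE}
\int E\,d\tau\ll\ell^{-3/2},\qquad E(\tau)\ll1.
\end{equation}

\emph{$E$ as a constant term.} Put
\[
F_c=\sum_nc(n)\phi_n(\tau,z)e(n\tau')=\sum_{j\bmod\ell}\widehat c(j)\,F|\iota(1,\mathbf n(j/\ell)),
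\]
and define a function on $G=\Sp_4(\R)$ by
\[
\Xi(g)=(F_c|\iota(1,\delta_\ell)g)(iI)\cdot\overline{(F|\iota(\delta_\ell,\delta_\ell)g)(iI)}.
\]
It is right invariant under the maximal compact subgroup. The parts of $F$ with $n$ in different classes modulo $\ell$ are orthogonal, so $\Xi$ has mean square $O(1)$. As $\sum|\widehat c(j)|\leq\ell^{1/2}$, all left invariant derivatives of $\Xi$ are $O(\ell^{1/2})$.

Let $e_1,\dots,e_4$ be the standard row vectors. Let $\Gamma\subset\Sp_4(\Z)$ be the stabilizer modulo $\ell^2$ of the flag $\langle e_2\rangle\subset\langle e_1,e_2\rangle$. Then $\Xi$ is left $\Gamma$-invariant. Indeed, $F|g$ depends only on the lattice $\Z^4g$. The lattice for $\iota(\delta_\ell,\delta_\ell)$ is $\ell^{-1}(\langle e_1,e_2\rangle+\ell^2\Z^4)$, which is fixed by $\Gamma$. The lattices in the first factor are $\langle e_1,e_3,e_2/\ell+je_4,\ell e_4\rangle$. If $e_2\gamma\equiv\lambda e_2\bmod\ell^2$, then $\gamma$ permutes them by $j\mapsto\lambda^{-2}j$, and this preserves $\widehat c(j)$.

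Let $U$ be the unipotent radical of the stabilizer of $\R e_4$, and let $\overline U$ be the opposite group. Averaging over $U$ means averaging over $x$ and $\kappa$ in \eqref{eq:FJ}. So, with $t_0=\ell^2/M$ and $a_0=\iota(1,\mathbf a(t_0))$,
\[
E(hi)=\int\omega(t)\,\E_{u\in U}\,\Xi\big(u\,\iota(h,\mathbf a(t))a_0\big)dt\qquad(h\in\SL_2(\R)).
\]

\emph{Mixing.} We use Margulis' thickening argument. Let $I_0$ be the mean of $\Xi$. Let $0\leq\chi\leq1$ be a smooth $\SL_2(\Z)$-invariant function with bounded derivatives, equal to $1$ for $\hgt\leq V$ and to $0$ for $\hgt\geq2V$. Put $f_0=\chi^2\,\overline{(E-I_0)}$. Fix a compactly supported smooth probability density $\omega_1$ on $\overline U$ which is invariant under inversion. Define
\[
f(u\,\iota(h,\mathbf a(t))\,\overline u)=f_0(hi)\,t^3\omega(t)\,\omega_1(\overline u),\qquad\mathcal E(g)=\sum_{\gamma\in\Gamma_{e_4}\backslash\Gamma}f(\gamma g),
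\]
where $f=0$ at all other points and $\Gamma_{e_4}$ is the stabilizer of $e_4$. In these coordinates Haar measure is $t^{-3}du\,dh\,dt\,d\overline u$. Both $[\Sp_4(\Z):\Gamma]$ and $[\Sp_4(\Z)_{e_4}:\Gamma_{e_4}]$ are $\asymp\ell^8$. Moreover $a_0^{-1}\overline ua_0=1+O(t_0^{1/2})$, and the linear Taylor term of $\Xi$ cancels by the symmetry of $\omega_1$. Unfolding with the probability measure on $\Gamma\backslash G$ therefore gives
\begin{equation}\label{eq:unfold}
\|\chi(E-I_0)\|_2^2\ll\Big|\int_{\Gamma\backslash G}(\Xi(ga_0)-I_0)\mathcal E(g)\,dg\Big|+t_0\ell^{1/2}\|f_0\|_2.
\end{equation}

We apply Oh's theorem \cite[Theorem 1.1]{Oh} with the two long positive roots of $\Sp_4$. It says that in every unitary representation of $G$ without invariant vectors, the matrix coefficient at $a_0$ of two unit vectors that are finite under the maximal compact subgroup is $\ll t_0^{1/2-\epsilon}(d_1d_2)^{1/2}$. Here $d_1,d_2$ are the dimensions they generate under that subgroup. So the integral in \eqref{eq:unfold} is $\ll t_0^{1/2-\epsilon}\|\mathcal E\|_{(d)}$, where $\|\cdot\|_{(d)}$ is the $L^2$ Sobolev norm of some absolute order $d$.

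If $g$ lies in the support of $f$, the non-zero terms of $\mathcal E(g)$ correspond to vectors of bounded length in $\Z^4g$. Up to a bounded distortion, this lattice has a filtration with quotients $t^{-1/2}\Z$, $\Z^2h$ and $t^{1/2}\Z$. So there are $O(V^{1/2})$ such terms, and $\|\mathcal E\|_{(d)}\ll V^{1/4}\|f_0\|_{(d)}$. All derivatives of $f_0$ are $O(\ell^{1/2})$, so interpolation gives $\|f_0\|_{(d)}\ll\ell^\epsilon\|f_0\|_2^{1-\epsilon}$. Since $\|f_0\|_2\leq\|\chi(E-I_0)\|_2$ and $t_0\ell\leq1$, we arrive at
\[
\|\chi(E-I_0)\|_2^2\ll M^\epsilon t_0V^{1/2}.
\]
Finally, $I_0$ depends neither on $M$ nor on $V$. Letting $M\to\infty$ and then $V\to\infty$, we deduce $I_0\ll\ell^{-3/2}$ from \eqref{eq:meanE}.
\end{proof}

\section{Torsion points}\label{s:tors}

Let $\E^*_a$ be the average over the vectors $a\in(\Z/N\Z)^2$ of exact order $N$, and put
\[
\cR_N(m)=\int\E^*_a\,|\psi_m[\tau,a/N]|^2d\tau.
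\]
In this section we compare $B(m)$ with these quantities. The symmetry \eqref{eq:sym}, the bound \eqref{eq:Del1} and Lemma~\ref{lm:balls} are due in substance to Wang and Yi \cite[\S\S2--3]{WY}. We give proofs because we need them in a different form.

\subsection{Restriction to a torsion point}

Put $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $F_N(Z)=N^{-k}F((Z+J)/N)$. Conjugating by $\left(\begin{smallmatrix}I&J\\0&NI\end{smallmatrix}\right)$ shows that
\begin{equation}\label{eq:sym}
F_N|\iota(s,s')=F_N\qquad\text{if }s,s'\in\SL_2(\Z)\text{ and }s'\equiv JsJ\bmod N.
\end{equation}
For $t\in(\Z/N\Z)^\times$ put $g_{m,t}(\tau)=N^{-k/2}\psi_m(\tau/N,t/N)$, and $g_m=g_{m,1}$. These are cusp forms of weight $k$ on $\Gamma(N)$. The Jacobi transformation laws give
\begin{equation}\label{eq:diamond}
g_{m,t}\Big|\begin{pmatrix}a&b\\c&d\end{pmatrix}=e\Big(-\frac{mt^2cd}N\Big)g_{m,td}\qquad\text{for }\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\Z),\ N\mid b.
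\end{equation}
We normalize Petersson products as mean values. Since $\SL_2(\Z)$ is transitive on the vectors of order $N$, we have $\|g_{m,t}\|^2=\cR_N(m)$.

For $f\in L^2(\Gamma(N)\backslash\SL_2(\R))$ define
\[
\cW_f(m,h)=m\,\E_{s\in\SL_2(\Z/N\Z)}\Big|\frac1N\int_0^Nf\big(s\,\mathbf n(x)\mathbf a(N/m)h\big)e\Big(-\frac{mx}N\Big)dx\Big|^2.
\]
This depends only on the bottom row $(c,d)$ of $h$. Let $\cW_f(m)$ be its integral over the disc $c^2+d^2\leq1$. Suppose that $f(h)=(g|h)(i)$, where $g\in S_k(\Gamma(N))$ has the expansion $N^{-k/2}\sum\lambda_g(n)n^{(k-1)/2}e(n\tau/N)$. Then
\begin{equation}\label{eq:Wg}
\cW_g(m):=\cW_f(m)=c_k\,\E_s|\lambda_{g|s}(m)|^2
\end{equation}
with a constant $c_k>0$. Now $F_N$ changes by $(-1)^k$ when $\tau$ and $\tau'$ are interchanged. Comparing Fourier coefficients at $z=0$ in \eqref{eq:sym} therefore gives the reciprocity law
\begin{equation}\label{eq:recip}
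\cW_{g_m}(n)=\cW_{g_n}(m).
\end{equation}

\begin{lemma}\label{lm:Del}
Let $f$ lie in the closed span of the holomorphic discrete series in $L^2(\Gamma(N)\backslash\SL_2(\R))$, taken with the probability measure. Then
\begin{align}
\cW_f(m)&\ll m^\epsilon N(m,N)\|f\|^2,\label{eq:Del1}\\
\sum_{n\leq X}\cW_f(\ell n)&\ll\ell^\epsilon(X+N)\|f\|^2\qquad\text{if }(\ell,N)=1.\label{eq:Del2}
\end{align}
\end{lemma}
\begin{proof}
Absorbing $\mathbf a(N/n)$ into $h$ and applying Bessel's inequality and \eqref{eq:cover}, we get
\begin{equation}\label{eq:base}
\sum_{n\leq X}\cW_f(n)\leq N\int_{c^2+d^2\leq X/N}\int_0^1\E_s|f(s\,\mathbf n(x)h)|^2dx\,dc\,dd\ll(X+N)\|f\|^2.
\end{equation}
Let $K(N)\subset\GL_2(\widehat\Z)$ be the principal congruence subgroup. The quotient $\GL_2(\Q)\R_{>0}\backslash\GL_2(\mathbb A)/K(N)$ consists of $\varphi(N)$ copies of $\Gamma(N)\backslash\SL_2(\R)$. Extend $f$ by zero, and define $\cW$ and $\|\cdot\|^2$ for functions on this quotient by summing over the copies. Then \eqref{eq:base} remains true. In terms of the adelic Whittaker function $W_f$,
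\[
\cW_f(m,h)=\varphi(N)\,m\int_{\GL_2(\widehat\Z)}|W_f(h\cdot\diag(m/N,1)_{\rm fin}\,s)|^2ds.
\]

Each cuspidal representation $\sigma$ that occurs in $f$ is tempered at all primes \cite{De}, \cite[Theorem 1]{Bl}. Let $p^r\,\|\,N$ with $r\geq0$. Let $W$ be a $K(p^r)$-fixed vector in the Whittaker model of $\sigma_p$, and put $w_j=p^{j/2}W(\diag(p^{j-r},1))$, so that $w_j=0$ for $j<0$. Let $\xi$ run over the characters of $\Q_p^\times$ with $\xi(p)=1$, and let $L_\xi(X)$ be the $L$-factor of $\sigma_p\otimes\xi$ in the variable $X=p^{-s}$. Then $\prod_\xi L_\xi(X)^{-1}=(1-\alpha X)(1-\beta X)$ with $|\alpha|,|\beta|\leq1$.

Translate $W$ by $\diag(p^{-r},1)$ and decompose it under $\diag(\Z_p^\times,1)$. After twisting by some $\xi$, each component is fixed by $K_1(p^{2r})$. By newform theory \cite{Ca}, it contributes $P(X)L_\xi(X)$ to $\sum w_jX^j$. Here $P$ is a polynomial of degree at most $2r-c_\xi$, and $c_\xi$ is the conductor exponent of $\sigma_p\otimes\xi$. We always have $c_\xi+\deg L_\xi^{-1}\geq2$. So $(1-\alpha X)(1-\beta X)\sum w_jX^j$ has degree at most $2r$, and
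\[
w_{j+i}=u_iw_j-\alpha\beta u_{i-1}w_{j-1}\qquad(j\geq2r,\ i\geq1),
\]
where $u_i=\alpha^i+\alpha^{i-1}\beta+\dots+\beta^i$ has modulus at most $i+1$. The coefficients depend only on $\sigma_p$. Applying this at each prime dividing $m$, respectively $\ell$, we find
\[
\cW_f(m)^{\frac12}\leq\sum_{d\mid(m,N^2)}\cW_{f_d}(d)^{\frac12},\qquad\cW_f(\ell n)^{\frac12}\leq\sum_{d\mid(\ell,n)}\cW_{f_d'}(n/d)^{\frac12}.
\]
Here $f_d$ and $f'_d$ arise from $f$ by multiplying each $\sigma$-component by a scalar of size $O(m^\epsilon)$, respectively $O(\ell^\epsilon)$, and $f'_d$ does not depend on $n$. Both claims follow from \eqref{eq:base}, since $(m,N^2)\leq N(m,N)$.
\end{proof}

\begin{lemma}\label{lm:balls}
For $P\geq1$ we have
\[
\int\E_a^*\int_{|y|_\tau\leq P/\sqrt m}|\psi_m[\tau,a/N+y]|^2dy\,d\tau\ll m^{\epsilon-1}P^3N(m,N).
\]
\end{lemma}
\begin{proof}
Let $\mathcal M(\rho)$ be the mean of $|\psi_m[\tau,a/N+y]|^2$ over $\tau$, $a$ and the circle $|y|_\tau=\rho/\sqrt m$. For $\rho>0$ and $h_1\in\SL_2(\R)$ put
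\[
f(h)=(F_N|\iota(h_1,h))(iI+\rho J).
\]
This function is $O(1)$. In the representation generated by $F_N$, the group $\iota(1,\operatorname{SO}(2))$ has only weights $\geq k$. The same then holds for all right translates of $f$, so Lemma~\ref{lm:Del} applies.

In the coordinates of \eqref{eq:FJ}, the point $\iota(1,h)(iI+\rho J)$ has $t=((1+\rho^2)c^2+d^2)^{-1}$ and $|x|_\tau=\rho\sqrt t$. The action of $\iota(h_1,1)$ preserves both numbers. We average over $h_1\in\Gamma(N)\backslash\SL_2(\R)$, which by \eqref{eq:sym} makes the average over $s$ redundant. Then \eqref{eq:FJ} gives
\[
\E_{h_1}\cW_f(m,h)=t^ke^{-4\pi t}\mathcal M(\rho\sqrt t).
\]
Keep only $1\leq t\leq4$ in the integral over $(c,d)$. The image of $dc\,dd$ is $\pi(1+\rho^2)^{-1/2}t^{-2}dt$. So by \eqref{eq:Del1} the mean of $\mathcal M$ over $[\rho,2\rho]$ is $\ll m^\epsilon(1+\rho)N(m,N)$. Now sum over dyadic $\rho\leq P$.
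\end{proof}

\subsection{Sampling}

\begin{lemma}\label{lm:upper}
If $n\leq N^{4/3}$, then $\cR_N(n)\ll n^\epsilon B(n)$.
\end{lemma}
\begin{proof}
For $\tau\in\cF$, a disc of radius $n^{-1/2}$ contains $O(1+N\sqrt{v/n}+N^2/n)$ points of $N^{-1}\Z^2$. So \eqref{eq:cauchy} gives $\E_a^*|\psi_n[\tau,a/N]|^2\ll(1+\sqrt{nv}/N)\|\psi_n\|_\tau^2$. The factor is bounded for $v\leq\sqrt n$. The remaining range contributes $O(n^\epsilon)$ by \eqref{eq:cusp}.
\end{proof}

\begin{prop}\label{pr:sample}
For $m^{1/3}\leq Q\leq m^{1/2}$ we have
\[
B(m)\ll\frac{m^\epsilon}{Q^2}\Big(m+\sum_{N\leq2Q}\frac{N\,\cR_N(m)}{(m,N)}\Big).
\]
\end{prop}
\begin{proof}
Let $m$ be large and $H=m^\eta$. To $(\tau,x)\in\cF\times[0,1]^2$ attach the lattice
\[
\big\{Q^{-1}(N,\sqrt m(Nx-a)):N\in\Z,\ a\in\Z^2\big\}\subset\R\times(\R^2,|\cdot|_\tau).
\]
It has covolume $m/Q^3$. Let $\lambda_1\leq\lambda_2\leq\lambda_3$ be its successive minima. We split the integral $\|\psi_m\|^2$ according to the size of $\lambda_3$.

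Suppose that $\lambda_3>H^{-2}$. Then $Q\lambda_1\leq K$ with $K\asymp H(m/Q)^{1/2}$. So there is a primitive $(N,a)$ with $0\leq N\leq K$ and $|Nx-a|_\tau\leq K/\sqrt m$. If $N=0$, then $v\gg Q/H^2$, and by \eqref{eq:cusp} these points contribute $O(m^\epsilon H^3)$. By Lemma~\ref{lm:balls} with $P=K/N$, the other points contribute
\[
\ll m^{\epsilon-1}K^3\sum_{N\leq K}(m,N)\ll m^{1+\epsilon}H^4Q^{-2}.
\]

Suppose that $\lambda_3\leq H^{-2}$. In a reduced basis, the ball of radius $1/H$ about $(\frac32,0)$ contains a box of lattice points with side lengths $\asymp(H\lambda_i)^{-1}\gg H$. These $\gg Q^3/(mH^3)$ points satisfy $Q\leq N\leq2Q$ and $|x-a/N|_\tau\leq1/(H\sqrt m)$. Let $d\mid m$ with $d>H^3$. The $N$-coordinates of the three basis vectors generate $\Z$, so one of them has order at least $H$ modulo $d$. Hence $d\mid N$ holds for a proportion $O(1/H)$ of the box. Summing over $d$, we see that at least half of the points have $(m,N)\leq H^3$. For each of them \eqref{eq:cauchy} gives
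\[
|\psi_m[\tau,x]|^2\ll|\psi_m[\tau,a/N]|^2+\frac m{H^2}\int_{|y|_\tau\leq2/\sqrt m}|\psi_m[\tau,x+y]|^2dy.
\]
Average over these points and integrate over $(\tau,x)$. The result is
\[
\ll\frac H{Q^3}\sum_{\substack{N\leq2Q\\(m,N)\leq H^3}}\ \sum_{N_1\mid N}N_1^2\,\cR_{N_1}(m)+\frac{\|\psi_m\|^2}{H^2}\ll\frac{H^4}{Q^2}\sum_{N_1\leq2Q}\frac{N_1\cR_{N_1}(m)}{(m,N_1)}+\frac{\|\psi_m\|^2}{H^2}.
\]
The last term can be moved to the left, and $\eta$ is arbitrary.
\end{proof}

\section{Amplification at inert primes}\label{s:amp}

From now on $Q$ is large and
\begin{equation}\label{eq:param}
R=Q^{1/37},\qquad L=R^4,\qquad M=QR=L^{19/2}.
\end{equation}
Given $n,n'$, we call $(N,b)$ \emph{admissible} if $(n,N)\leq R^{1/2}$, $b\in(\Z/N\Z)^\times$ and $n\equiv n'b^2\bmod N$. For each $N$ there are $O(N^\epsilon(n,N))$ such $b$. View $\Phi\in\Theta_n(\tau)\otimes\overline{\Theta_{n'}(\tau)}$ as a function on $\R^2\times\R^2$, and put
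\[
\cL_{N,b}(\Phi)=\E_a^*\,\Phi(a/N,ba/N).
\]
The congruence for $b$ makes this independent of the integer representatives of $a$ and $b$. We define
\[
G_{N,b}(n,n')=\int\cL_{N,b}(\psi_n\otimes\overline{\psi_{n'}})\,d\tau=\langle g_{n,1},g_{n',b}\rangle.
\]
All sums over $N,b$ below are over admissible pairs with $N\sim Q$. Our goal is the following estimate.

\begin{prop}\label{pr:off}
We have
\[
\sum_{\substack{n,n'\asymp M\\ nn'\neq\square}}\ \sum_{N,b}|G_{N,b}(n,n')|^2\ll Q^\epsilon M^2R^{-1}.
\]
\end{prop}

\subsection{A Bessel inequality}

\begin{lemma}\label{lm:bessel}
Let $n,n'\asymp M$ with $nn'\neq\square$, and let $\tau\in\cF$. Then
\[
\sum_{N,b}|\cL_{N,b}(\Phi)|^2\ll Q^\epsilon R^3v\,\|\Phi\|^2\qquad\text{for all }\Phi\in\Theta_n(\tau)\otimes\overline{\Theta_{n'}(\tau)}.
\]
\end{lemma}
\begin{proof}
Define $\cL^\circ_{N,b}$ like $\cL_{N,b}$, but with the average over all $a\bmod N$. Then $\cL_{N,b}$ is a bounded multiple of $\sum_{d\mid N}\mu(d)d^{-2}\cL^\circ_{N/d,b}$, and a class modulo $N/d$ has at most $d$ lifts modulo $N$. So it suffices to show, for $Q_1\leq Q$, that
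\begin{equation}\label{eq:bessel}
\sum_{N\sim Q_1}\sum_{b\text{ admissible}}|\cL^\circ_{N,b}(\Phi)|^2\ll Q^\epsilon\,\frac{RM^2v}{Q_1^2}\,\|\Phi\|^2.
\end{equation}

Fix integer representatives $b$, and put $\kappa=(n-n'b^2)/N$. Insert \eqref{eq:theta} and sum over the second coordinate of the torsion point. This gives
\[
\cL^\circ_{N,b}(\vartheta_{n,r_0}\otimes\overline{\vartheta_{n',r_0'}})=\frac{2(nn')^{1/4}v^{1/2}}N\sum_{(a,r,r')}e\Big(\frac{\tau\xi^2}{4nN^2}-\frac{\overline\tau\xi'^2}{4n'N^2}\Big),
\]
where $\xi=2na+rN$ and $\xi'=2n'ba+r'N$. The sum is over the elements of the group
\[
\mathcal A_{N,b}=\{(a,r,r')\in\Z^3:r-br'+\kappa a\equiv0\bmod N\}\big/\,\Z(N,-2n,-2n'b)
\]
with $r\equiv r_0\bmod2n$ and $r'\equiv r_0'\bmod2n'$. Up to a negligible error we may assume that $|\xi|,|\xi'|\leq Q^\epsilon N\sqrt M$. We call such an element an \emph{entry} in row $(N,b)$ and column $(r_0,r_0')$. To prove \eqref{eq:bessel} we show that the matrix $\mathbf I$ counting the entries has $\|\mathbf I\|^2\ll Q^\epsilon RM$.

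The kernel of $(a,r,r')\mapsto(\xi,\xi')$ on $\mathcal A_{N,b}$ has at most $(2n,N)\leq2R^{1/2}$ elements, and they lie in distinct columns. There are $O(Q^{1+\epsilon})$ rows. So the entries with $\xi=\xi'=0$ form a matrix of squared norm $O(Q^{1+\epsilon}R^{1/2})$, and we remove them. For the other entries the integer
\begin{equation}\label{eq:Delta}
\Delta=\frac{n'\xi^2-n\xi'^2}{N^2}=n'r^2-nr'^2+4nn'a\,\frac{r-br'+\kappa a}N
\end{equation}
is non-zero, because $nn'$ is not a square.

\emph{Columns.} Fix $(r_0,r_0')$. Then $\Delta=n'r_0^2-nr_0'^2-4nn'j$ for an integer $j$. Since $\Delta\ll Q^\epsilon M^2$, there are $O(Q^\epsilon)$ choices for $\Delta$, and we fix one. Write $\xi=2n\alpha+r_0N$ and $\xi'=2n'\alpha'+r_0'N$. The integers $\alpha,\alpha'$ and the row determine the entry. The vector $(\alpha,\alpha',N)$ is a zero of the ternary form with matrix
\[
\begin{pmatrix}2n&0&r_0\\0&-2n'&-r_0'\\r_0&-r_0'&2j\end{pmatrix},
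\]
whose determinant is $2\Delta$. Up to sign, its $2\times2$ minors include $4nn'$, $4nj-r_0^2$ and $4n'j+r_0'^2$. Checking one prime at a time, we find $\Delta_0\mid4(n,r_0^2)(n',r_0'^2)$.

The numbers $U_\pm=\sqrt{n'}\xi\pm\sqrt n\xi'$ have product $\Delta N^2$, so $|U_+|$ falls into one of $O(\log Q)$ dyadic ranges. For each range, $(\alpha,\alpha',N)$ lies in a body
\[
|N|\leq2Q_1,\qquad|U_+|\leq2U,\qquad|U_-|\leq4|\Delta|Q_1^2/U
\]
of volume $\ll|\Delta|Q_1^3/M^3\leq|\Delta|$. The content of $(\alpha,\alpha',N)$ divides $(a,N)$, hence divides $\Delta$ by \eqref{eq:Delta}. So it takes $O(Q^\epsilon)$ values. There are $O(Q^\epsilon R^{1/2})$ choices of $b$ for each $N$. By Lemma~\ref{lm:conic}, the number of entries in the column is
\begin{equation}\label{eq:col}
\ll Q^\epsilon R^{1/2}(n,r_0^2)^{1/2}(n',r_0'^2)^{1/2}.
\end{equation}

\emph{Rows.} Fix $(N,b)$ and divisors $d\mid n$, $d'\mid n'$. The conditions $d\mid r^2$ and $d'\mid r'^2$ mean $d_1\mid r$ and $d_1'\mid r'$, for certain divisors $d_1\geq\sqrt d$ of $d$ and $d_1'\geq\sqrt{d'}$ of $d'$. They cut out a subgroup of $\mathcal A_{N,b}$ whose image in the $(\xi,\xi')$-plane is a lattice. Given $a$ and $r'$, the integer $r$ is fixed modulo $[d_1,N]$. So the subgroup has at most
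\[
\frac1{Nd_1'[d_1,N]}\leq\frac{R^{1/2}}{N^2\sqrt{dd'}}
\]
elements per unit area. By \eqref{eq:Delta} we have $dd'\mid\Delta$ on the subgroup, so the non-zero vectors of the lattice have length $\gg N(dd'/M)^{1/2}$. A plane lattice of covolume $c$ and minimum $\lambda$ has $O(Z^2/c+Z/\lambda)$ non-zero vectors of length at most $Z$. Taking the kernel into account, the number of entries in the row with $d\mid r^2$ and $d'\mid r'^2$ is
\begin{equation}\label{eq:row}
\ll Q^\epsilon R^{1/2}M(dd')^{-1/2}.
\end{equation}

Multiply \eqref{eq:col} and \eqref{eq:row} and sum over $d,d'$. This shows that each row sum of $\mathbf I\,\mathbf I^t$ is $O(Q^\epsilon RM)$, as required.
\end{proof}

\subsection{The amplifier}

For an odd prime $p$ let $\mathcal H_p$ be a set of representatives for $\SL_2(\Z)\backslash\SL_2(\Z)\delta_p\SL_2(\Z)$. The lattices $\Z^2\gamma$ with $\gamma\in\mathcal H_p$ form a single $\SL_2(\Z)$-orbit. They are the $p(p+1)$ lattices
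\begin{equation}\label{eq:lattices}
\Lambda=\Z(y_1/p+jy_2)+\Z py_2,\qquad j\bmod p,
\end{equation}
where for each line in $(\Z/p\Z)^2$ we have fixed $y_1,y_2\in\Z^2$ with $y_1$ on the line and $y_1\wedge y_2=1$. Put $P_\Lambda\psi=\E_{y\in\Lambda}\psi|y$. By \eqref{eq:heis},
\begin{equation}\label{eq:proj}
P_\Lambda\psi_n=\frac1p\sum_{i=0}^{p-1}e\Big(\frac{ni^2j}p\Big)\,\psi_n|(iy_1/p).
\end{equation}
For $\gamma\in\mathcal H_p$ define
\[
\psi_n^\gamma=p^{1/2}P_{\Z^2}(\psi_n|\gamma)=p^{1/2}(P_{\Z^2\gamma^{-1}}\psi_n)|\gamma,
\]
so that $\psi_n^\gamma[\tau,\cdot]\in\Theta_n(\tau)$. If $p\nmid n$, the terms of \eqref{eq:proj} are eigenfunctions of $|y_2$ with distinct eigenvalues. They are therefore orthogonal, and
\begin{equation}\label{eq:isom}
\|\psi_n^\gamma\|_\tau=\|\psi_n\|_{\gamma\tau}.
\end{equation}
Let $\chi$ be the indicator function of $\hgt(\tau)\leq L$, and put
\[
\Phi_p(\tau)=\frac1{p+1}\sum_{\gamma\in\mathcal H_p}\chi(\gamma\tau)\,\psi_n^\gamma[\tau,\cdot]\otimes\overline{\psi_{n'}^\gamma[\tau,\cdot]}.
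\]

\begin{lemma}\label{lm:inert}
If $\big(\frac{nn'}p\big)=-1$, then for every admissible $(N,b)$ we have
\[
\int\cL_{N,b}(\Phi_p)\,d\tau=\int\chi\,\cL_{N,b}(\psi_n\otimes\overline{\psi_{n'}})\,d\tau.
\]
\end{lemma}
\begin{proof}
Since $n\equiv n'b^2\bmod N$, we have $p\nmid N$. Choose the representatives $a$ to be divisible by a high power of $p$. This extends $\cL_{N,b}$ to functions that are only invariant under $p^j\Z^2$ for some $j$. For such functions and $\gamma\in\SL_2(\Z[1/p])$ we have
\[
\cL_{N,b}(f|\gamma\otimes\overline{f'|\gamma})(\tau)=\cL_{N,b}(f\otimes\overline{f'})(\gamma\tau).
\]
So the term $\gamma$ contributes
\[
\frac p{p+1}\int\chi\,\cL_{N,b}(P_\Lambda\psi_n\otimes\overline{P_\Lambda\psi_{n'}})\,d\tau,\qquad\Lambda=\Z^2\gamma^{-1}.
\]
This depends only on the $\SL_2(\Z)$-orbit of $\Lambda$. We may therefore sum over the lattices \eqref{eq:lattices} instead of over $\gamma$. Insert \eqref{eq:proj} for both factors. The sum over $j$ forces $ni^2\equiv n'i'^2\bmod p$, and hence $i=i'=0$. So each of the $p+1$ lines contributes $p^{-1}\psi_n\otimes\overline{\psi_{n'}}$ to $\sum_\Lambda P_\Lambda\psi_n\otimes\overline{P_\Lambda\psi_{n'}}$.
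\end{proof}

\subsection{Proof of Proposition \ref{pr:off}}

By Lemma~\ref{lm:bessel} and Minkowski's inequality, any family $\Phi(\tau)$ on $\cF$ satisfies
\begin{equation}\label{eq:mink}
\sum_{N,b}\Big|\int\cL_{N,b}(\Phi)\,d\tau\Big|^2\ll Q^\epsilon R^3\,\mathcal J(\Phi),\qquad\mathcal J(\Phi)=\Big(\int v^{1/2}\|\Phi(\tau)\|\,d\tau\Big)^2.
\end{equation}
If $\Phi$ is supported in $v\leq Q$, then $\mathcal J(\Phi)\ll\log Q\int\|\Phi\|^2d\tau$. Since $L=R^4$, it suffices to represent $G_{N,b}(n,n')$ by boundedly many families with $\sum_{n,n'}\mathcal J(\Phi)\ll Q^\epsilon M^2/L$.

For $\Phi=(1-\chi)\psi_n\otimes\overline{\psi_{n'}}$, Minkowski's inequality and \eqref{eq:first} give
\[
\sum_{n,n'}\mathcal J(\Phi)\ll\Big(M\int_L^\infty v^{-3/2}dv\Big)^2\ll M^2/L.
\]
It remains to treat $\chi\,\psi_n\otimes\overline{\psi_{n'}}$. Let $\pi_L$ be the number of primes $p\sim L$. Call $(n,n')$ \emph{exceptional} if fewer than $\pi_L/4$ of them have $\big(\frac{nn'}p\big)=-1$.

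For an exceptional pair $\sum_{p\sim L}\big(\frac{nn'}p\big)\gg\pi_L$. On the other hand, expanding and using periodicity gives
\[
\sum_{n'\ll M}\Big|\sum_{p\sim L}\Big(\frac{nn'}p\Big)\Big|^4\ll M\pi_L^2+L^4\pi_L^4.
\]
So for each $n$ there are $O(ML^{\epsilon-2})$ exceptional $n'$. By Theorem~\ref{th:ms}, the sum of $B(n')$ over them is $O(Q^\epsilon M/L)$. Using \eqref{eq:fibre} for $n'$ and \eqref{eq:first} for $n$, we get
\[
\sum_{(n,n')\text{ exceptional}}\int\chi\,\|\psi_n\|_\tau^2\|\psi_{n'}\|_\tau^2\,d\tau\ll Q^\epsilon M^2/L.
\]

For the remaining pairs, Lemma~\ref{lm:inert} lets us replace $\chi\,\psi_n\otimes\overline{\psi_{n'}}$ by the average of $\Phi_p$ over the inert primes $p\sim L$. This average is supported in $v\ll L^3$. It equals $\Psi_2-\Psi_1$ times a factor $O(1/\pi_L)$, where $\Psi_j=\sum_{p\sim L}\big(\frac{nn'}p\big)^j\Phi_p$. By positivity it is now enough to prove
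\begin{equation}\label{eq:amp}
\sum_{n,n'\geq1}w\Big(\frac nM\Big)w\Big(\frac{n'}M\Big)\int\|\Psi_j\|^2d\tau\ll Q^\epsilon M^2L\qquad(j=1,2).
\end{equation}
The variables $n$ and $n'$ separate, and the left side equals
\[
\sum_{p,q\sim L}\sum_{\substack{\gamma\in\mathcal H_p\\ \gamma'\in\mathcal H_q}}\int\frac{\chi(\gamma\tau)\chi(\gamma'\tau)}{(p+1)(q+1)}\Big|\sum_nw\Big(\frac nM\Big)\Big(\frac n{pq}\Big)^j\langle\psi_n^\gamma,\psi_n^{\gamma'}\rangle_\tau\Big|^2d\tau.
\]
By \eqref{eq:isom} and \eqref{eq:first}, the $O(L^3)$ terms with $\gamma=\gamma'$ contribute $O(M^2L)$.

Let $\gamma\neq\gamma'$, and put $\Lambda=\Z^2\gamma$ and $\Lambda'=\Z^2\gamma'$. Then $\gamma'\gamma^{-1}=s_1\delta_\ell s_2$ with $s_1,s_2\in\SL_2(\Z)$ and $\ell=[\Lambda:\Lambda\cap\Lambda']$. By \eqref{eq:lattices}, $\ell=p$ if $p=q$ and the two lattices belong to the same line, and $\ell=pq$ otherwise. In all cases $\Z^2\subset\Lambda+\Lambda'$. Choose a homomorphism $y\mapsto(\lambda(y),\lambda'(y))$ from $\Z^2$ to $\Lambda\times\Lambda'$ with $y=\lambda(y)+\lambda'(y)$. By \eqref{eq:heis},
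\[
\langle\psi_n^\gamma,\psi_n^{\gamma'}\rangle_\tau=\sqrt{pq}\ \E_{y\in\Z^2}\langle\psi_n|\gamma|y,\psi_n|\gamma'\rangle_\tau=\sqrt{pq}\ c_0(n)\,\langle\psi_n,\psi_n|\delta_\ell\rangle_{s_2\gamma\tau},
\]
where $c_0(n)=\E_y\,e(-n\,\lambda(y)\wedge y)$. The quadratic form $\lambda(y)\wedge y$ takes values in $p^{-1}\Z$. So $c(n)=\big(\frac n{pq}\big)^jc_0(n)$ satisfies the hypotheses of Lemma~\ref{lm:mix}. Applying that lemma with $V=L$, we see that the pair $(\gamma,\gamma')$ contributes
\[
\ll M^2\ell^{-3}+M^{1+\epsilon}\ell^2L^{1/2}.
\]
There are $O(L^4)$ pairs with $\ell\asymp L$ and $O(L^6)$ pairs with $\ell\asymp L^2$. In total they contribute $\ll M^2L+M^{1+\epsilon}L^{21/2}$. By \eqref{eq:param} this proves \eqref{eq:amp}. \qed

\section{The average over the order}\label{s:end}

\begin{prop}\label{pr:avg}
For all $m,Q\geq1$ we have
\[
\sum_{N\leq Q}\frac{\cR_N(m)}{(m,N)}\ll(mQ)^\epsilon Q^{2-\frac1{74}}.
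\]
\end{prop}

It suffices to treat $N\sim Q$ with $Q$ large. We keep the parameters \eqref{eq:param}, so the desired bound is $(mQ)^\epsilon Q^2R^{-1/2}$.

\subsection{Removing the tails}

Fix $N\sim Q$ and abbreviate $\cW(n)=\cW_{g_m}(n)$. By \eqref{eq:recip}, \eqref{eq:Del1} and Lemma~\ref{lm:upper},
\begin{equation}\label{eq:pointwise}
\cW(n)\ll(mQ)^\epsilon Q\,(m,N)B(n)\qquad(n\leq N^{4/3}).
\end{equation}
The function $v^k\E_s|(g_m|s)(\tau)|^2$ is $\SL_2(\Z)$-invariant and has mean $\cR_N(m)$. Its hyperbolic integral over $0\leq u<1$, $v\geq V$ is $\ll N^{-1}\sum_n\cW(n)e^{-nV/N}$. Use this with $V=1/R$ and \eqref{eq:cover} for $\hgt\leq R/4$, and with $V=R/4$ for the rest. We obtain
\begin{equation}\label{eq:start}
\cR_N(m)\ll\frac1M\sum_n\cW(n)e^{-n/(2M)}+\frac1N\sum_n\cW(n)e^{-nR/(4N)}.
\end{equation}

Let $C$ be a large constant depending on $\eta$. By \eqref{eq:Del2}, the following terms together contribute at most $\frac12\cR_N(m)$ to this inequality, so we can drop them:
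\begin{itemize}
\item in the second sum, the terms with $n>N$;
\item in the first sum, the terms with $n\notin[M/C,CM]$;
\item in the first sum, the terms with $s^2\mid n$ for some $s$ coprime to $N$ with $C^4\leq s\leq R^{1-\eta}$.
\end{itemize}
For the last item, note that the sum of $s^{\eta/2}(Cs^{-2}+R^{-1})$ over these $s$ is small.

We bound three further sets of terms using \eqref{eq:pointwise}. After division by $(m,N)$ and summation over $N$, each contributes $\ll(mQ)^\epsilon Q^2R^{\eta-1/2}$:
\begin{itemize}
\item the rest of the second sum, by \eqref{eq:first};
\item the $O(MR^{\eta-1})$ integers $n\asymp M$ divisible by some $s^2$ with $s>R^{1-\eta}$, by Theorem~\ref{th:ms} and Cauchy--Schwarz;
\item the $n\asymp M$ with $(n,N)>R^{1/2}$, since each $n$ occurs for $O(Q^{1+\epsilon}R^{-1/2})$ values of $N$.
\end{itemize}
Let $\mathcal N_N$ be the set of the remaining $n$. Its elements satisfy $n\asymp M$ and $(n,N)\leq R^{1/2}$, and their square divisors coprime to $N$ are bounded.

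\subsection{The main range}

By \eqref{eq:Wg} there is a positive operator $\mathcal K$ on $S_k(\Gamma(N))$ with $\cW_g(m)=\langle\mathcal Kg,g\rangle$, and it commutes with $\SL_2(\Z/N\Z)$. Its norm is $\ll m^\epsilon N(m,N)$ by \eqref{eq:Del1}. The functional $g\mapsto\lambda_{g|s}(m)$ changes only by a scalar when $s$ is multiplied on the right by $\mathbf n(1)$. So $\mathcal K$ has rank at most $N^2$, and its Hilbert--Schmidt norm satisfies
\[
\|\mathcal K\|_{\rm HS}\ll m^\epsilon N^2(m,N).
\]
Let $\mathcal G$ be the operator $g\mapsto\sum_{n\in\mathcal N_N}\E_t\langle g,g_{n,t}\rangle g_{n,t}$. By \eqref{eq:diamond}, each $g_{n,t}$ is a translate of $g_n$. Together with \eqref{eq:recip} this gives
\[
\sum_{n\in\mathcal N_N}\cW(n)=\Tr(\mathcal K\mathcal G)\leq\|\mathcal K\|_{\rm HS}\|\mathcal G\|_{\rm HS}.
\]
Again by \eqref{eq:diamond}, $\langle g_{n,t},g_{n',tb}\rangle$ is independent of $t$ and vanishes unless $n\equiv n'b^2\bmod N$. Hence
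\[
\|\mathcal G\|_{\rm HS}^2=\frac1{\varphi(N)}\sum_{n,n'\in\mathcal N_N}\sum_b|G_{N,b}(n,n')|^2.
\]
Cauchy--Schwarz in $N$ now yields
\begin{equation}\label{eq:HS}
\sum_{N\sim Q}\frac1{M(m,N)}\sum_{n\in\mathcal N_N}\cW(n)\ll(mQ)^\epsilon\frac{Q^2}M\Big(\sum_{N\sim Q}\sum_{n,n'\in\mathcal N_N}\sum_b|G_{N,b}(n,n')|^2\Big)^{1/2}.
\end{equation}

Given $n\in\mathcal N_N$, there are $O(Q^\epsilon)$ elements $n'\in\mathcal N_N$ with $nn'=\square$. For these we use $|G_{N,b}(n,n')|^2\ll Q^\epsilon(B(n)^2+B(n')^2)$, which follows from Lemma~\ref{lm:upper}. By Theorem~\ref{th:ms}, such pairs contribute
\[
\ll Q^\epsilon\sum_{n\asymp M}B(n)^2\sum_{N\sim Q}(n,N)\ll Q^{1+\epsilon}M=Q^\epsilon M^2R^{-1}
\]
to the sum inside the square root. Proposition~\ref{pr:off} gives the same bound for the other pairs. So \eqref{eq:HS} is $\ll(mQ)^\epsilon Q^2R^{-1/2}$. As $\eta$ is arbitrary, Proposition~\ref{pr:avg} follows. \qed

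\subsection{The endgame}

Propositions~\ref{pr:sample} and~\ref{pr:avg} give
\[
B(m)\ll m^\epsilon\big(mQ^{-2}+Q^{\frac{73}{74}}\big)\qquad(m^{1/3}\leq Q\leq m^{1/2}).
\]
With $Q=m^{74/221}$ both terms equal $m^{73/221}=m^{\frac13-\frac2{663}}$. This proves Theorem~\ref{th:norm}, and with it Theorem~\ref{th:main} and Corollary~\ref{cor}. \qed

\end{document}
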